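# Power-law capacity-resolution trade-off in attractor neural networks storing multiple maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recurrent network of $N$ binary place cells can be trained to hold $L=\alpha N$ maps of dimension $D$, each sampled at $p$ positions. Battista and Monasson predicted, within a Gaussian approximation, that the maximal load falls only as $(\log p)^{-D}$. We analyze the same model rigorously. Its capacity is of order $1/\log p$ for $D=1$, $(\log p)^{1/4}p^{-1/2}$ for $D=2$, and $p^{-2(D-1)/(3D-2)}$ for $D\ge3$. The logarithmic law therefore fails in every dimension above one. For planar place fields of radius below $1/4$ we also obtain the exact prefactor, in terms of an Airy integral.

---

Hippocampal place cells represent many environments with a single population of neurons. Attractor models explain this by embedding several low-dimensional manifolds in one set of recurrent couplings. With Hebbian couplings, a number of maps proportional to $N$ can be stored [2], but interference pins the activity at a few locations in each map. Resolution can be improved by optimizing the couplings [1,3] or by changing the neural code [4].

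Battista and Monasson [1] asked how much capacity is lost when optimal couplings must stabilize $p$ positions per map, giving a spatial error $\epsilon\sim p^{-1/D}$. They extended Gardner's replica calculation [5] to this setting, but found the resulting formula intractable at large $p$. A Gaussian approximation, argued to become exact in that limit, then gave their main result,
$$\alpha_c(p)\propto \phi_0^{-(D-1)}(\log p)^{-D},\tag{1}$$
where $\phi_0$ is the volume of a place field (PF). To our knowledge, this prediction has been neither proved nor corrected since.

There is a reason to doubt it. The input to a neuron varies continuously with position, yet it must change sign at the border of that neuron's PF. Positions near the border necessarily have small stabilities, and a Gaussian tail does not describe them. In this Letter we show that these positions determine the capacity, and we find the law that replaces (1). All proofs are in the Supplemental Material (SM).

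We keep the model of [1]. Space is the unit torus in dimension $D$. Let $\Phi$ be the indicator of the ball of radius $R<1/2$ and volume $\phi_0$. In each map, the $N$ PF centers and the $p$ positions are independent and uniform. The activity $\sigma_j^{\ell\mu}$ is $1$ if position $\mu$ of map $\ell$ lies in the PF of neuron $j$, and $0$ otherwise. The optimal stability of a given neuron $i$ is
$$\kappa_N=\max_{\|W\|\le1}\ \min_{\ell,\mu}\ (2\sigma_i^{\ell\mu}-1)\sum_{j\ne i}W_j\,\sigma_j^{\ell\mu}.\tag{2}$$
The capacity $\alpha_c(p)$ is the supremum of the loads $\alpha$ for which $\mathbb P(\kappa_N\ge\kappa)\to1$ as $N\to\infty$, for some $\kappa>0$. This is the single-neuron capacity computed in [1,5]. Upper bounds on it apply a fortiori to the whole network.

We first reduce the problem to one map. Let $y_1,\dots,y_p$ be the positions relative to the center of neuron $i$, with labels $s_\mu=2\Phi(y_\mu)-1$. Put $\psi_y=\Phi(y-\cdot)-\phi_0$, an element of $L^2$ of the torus, and let $\omega$ be white noise. The field $z(y)=\langle\omega,\psi_y\rangle$ represents the interference from the other maps. The cost of overcoming it, at bias $b$, is
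$$\mathcal C(b,\kappa)=\min\big\{\|w\|^2:\ s_\mu\big(b+\langle\omega+w,\psi_{y_\mu}\rangle\big)\ge\kappa\ \text{ for all }\mu\big\}.\tag{3}$$
Set $E_p(\kappa)=\min_b\mathbb E\,\mathcal C(b,\kappa)$ and $E_p=E_p(0)$.

**Theorem 1.** *For fixed $p$ and $\kappa>0$, $\mathbb P(\kappa_N\ge\kappa)$ tends to $1$ if $\alpha E_p(\kappa)<1$, and to $0$ if $\alpha E_p(\kappa)>1$. In particular, $\alpha_c(p)=1/E_p$.*

This proves the replica formula, Eqs. (4)–(6) of [1], once the label factors $s_\mu s_\nu$ are included in its covariance matrix. It is of the type found for object manifolds in [6], with labels that now vary along the manifold. Our main results are its large-$p$ asymptotics.

**Theorem 2.** *For every $D$ and $R<1/2$, up to constant factors depending only on $D$ and $R$,*
$$\alpha_c(p)\asymp\begin{cases}1/\log p,&D=1,\\ (\log p)^{1/4}\,p^{-1/2},&D=2,\\ p^{-2(D-1)/(3D-2)},&D\ge3.\end{cases}\tag{4}$$

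**Theorem 3.** *Let $D=2$ and $R<1/4$. Put $\beta(x)=-\mathrm{Ai}'(x^2)/\mathrm{Ai}(x^2)$ and $I=\int_0^\infty(\beta(x)-x)^2\,dx/\beta(x)$. Then, as $p\to\infty$,*
$$\alpha_c(p)=\frac{3+o(1)}{16\sqrt\pi\,I^{3/4}}\ \frac{(\log p)^{1/4}}{\sqrt{\phi_0\,p}}.\tag{5}$$

A simple picture guides the proofs for $D\ge2$. Cancelling the interference at $M$ border points, with spacing $\delta=M^{-1/(D-1)}$, costs $M$ and leaves a noise of size $\sqrt\delta$. Giving the input a slope $A$ across the border costs $A^2$. Only the positions within a distance $t=\sqrt\delta/A$ of the border then remain at risk, and each costs $O(1)$. Balancing $M$, $A^2$ and $pt$ gives the exponent in (4). In two dimensions, a slope confined to a thin layer costs only $A^2/\log p$, which produces the logarithm.

Paccolat, Spigler and Wyart [7] obtained a similar boundary layer, with the same exponent, by heuristic arguments for kernel classifiers. Their problem has no interference field, and their estimate has no logarithm.

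For $D=2$ the layer reduces to a one-dimensional problem: a string of least energy must follow a Brownian path through random gates. We solve it by adapting the method of Lifshits and Podchishchailov [8], who treated a strip of fixed width.

These results change the conclusion drawn from (1). In the plane, $\alpha_c\asymp\epsilon|\log\epsilon|^{1/4}$, so halving the spatial error asymptotically halves the number of maps. In three dimensions, $\alpha_c\asymp\epsilon^{12/7}$. Only linear tracks enjoy a logarithmic trade-off.

Formula (5) is also consistent with the values quoted in [1]. Simpson's rule, applied by hand, gives $I\approx0.23$ and a prefactor near $0.32$. At $\phi_0=0.3$, the formula then gives $\alpha_c\approx0.056$ for $p=250$ and $0.019$ for $p=2500$. The caption of Fig. 4 in [1] gives $0.05$ and $0.02$. This comparison is only indicative, since $p$ is moderate and $\phi_0=0.3$ lies outside the range of Theorem 3.

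Several questions remain. We have not found the prefactors for $D\ne2$ or for $R\ge1/4$. Below capacity we prove storage for all but $o(N)$ neurons, not for all $N$ at once. It would also be interesting to know how much capacity is recovered if errors are tolerated near PF borders.

---

# Supplemental Material

The symbols $c$, $C$, $\lesssim$ involve constants independent of $N$ in Sec. I, and independent of $p$ in Secs. II and III. We write $\psi_\mu=\psi_{y_\mu}$, and "w.h.p." for "with probability tending to one".

## I. Capacity at a fixed number of positions

### A. Twin neurons

The matrix $K_{\mu\nu}=s_\mu s_\nu\langle\psi_\mu,\psi_\nu\rangle$ is almost surely positive definite, because each $\psi_\mu$ jumps across a different sphere. Write $(s_\mu z(y_\mu))_\mu=K^{1/2}g$, with $g$ standard Gaussian. Convex duality gives
$$\mathcal C(b,\kappa)=\max_{\lambda\ge0}\big\{2\lambda\cdot(\kappa\mathbf 1-bs-K^{1/2}g)-\lambda^TK\lambda\big\}.\tag{S1}$$

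Call a neuron a *twin* of $i$ in a map if the two have the same $p$ activities there. Let $\nu$ be the volume of the set of centers that produce a twin. The activity patterns partition the torus into at most $2^p$ sets, and the center of $i$ is uniform. Hence
$$\mathbb E\,\nu^{-1}\le2^p .$$
The indicator of the twin set, divided by $\nu$, is a function $w$ with $\|w\|^2=1/\nu$ and $s_\mu\langle w,\psi_\mu\rangle\ge c_0:=\min(\phi_0,1-\phi_0)$. Adding multiples of it shows that $(\mathbb E\,\mathcal C)^{1/2}$ is finite and Lipschitz in $(b,\kappa)$. It also diverges as $|b|\to\infty$. Thus $E_p(\kappa)$ is continuous and nondecreasing, and the last claim of Theorem 1 follows from the first.

Let $\mathsf A$ be the matrix with entries $s_{\ell\mu}(\sigma_j^{\ell\mu}-\phi_0)$. The stabilities are $\mathsf AW+bs$, with $b=\phi_0\sum_jW_j$. Given the positions, the $p\times1$ blocks of $\mathsf A$ are independent and centered, with covariances $K_\ell$. The *Gaussian model* replaces $\mathsf A$ by $K^{1/2}G$, where $K$ is now block diagonal and $G$ is standard Gaussian.

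### B. Comparison tools

We use the convex form of Gordon's theorem [9]. Let $x,u$ range over compact convex sets, let $\Psi$ be continuous and convex-concave, and let $g,g'$ be independent standard Gaussian vectors. Then
$$\mathbb P\Big(\min_x\max_u\,[u^TGx+\Psi]\ge c\Big)\le2\,\mathbb P\Big(\min_x\max_u\,[\|x\|\,g\cdot u+\|u\|\,g'\cdot x+\Psi]\ge c\Big).\tag{S2}$$

The next lemma follows the method of Montanari and Saeed [10].

**Lemma 1.** *Let $\Theta$ be finite, with $\log|\Theta|=O(N)$. Let $X_a(\theta)=N^{-1/2}\sum_k\xi_{ak}(\theta)$ take values in a fixed Euclidean space, where $a$ and $k$ each take $O(N)$ values and the fields $\xi_{ak}$ are independent, centered and uniformly bounded. Suppose $F_a\ge0$, $F_a(0)\le C$ and $|\nabla F_a(x)|\le C(1+|x|)$. Then $\mathbb E\min_\theta\sum_aF_a(X_a(\theta))$ changes by $o(N)$ when the $X_a$ are replaced by Gaussian fields with the same covariances.*

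*Proof.* Replace the minimum by the free energy at inverse temperature $\vartheta$, with error $O(N/\vartheta)$. Exchange the $X_a$ one at a time. Each exchange compares two values of $\mathbb E\log Z$, where $Z=\langle e^{-\vartheta F_a(X_a)}\rangle\in(0,1]$ and the Gibbs average involves only the other terms.

A given moment of $Z$ involves a fixed number of values of $\theta$. By the multivariate central limit theorem, it agrees in the two models up to a uniform $o(1)$. By Jensen's inequality, $0\le-\log Z\le\vartheta\langle F_a\rangle$, which is bounded in $L^2$. We may therefore truncate the logarithm and approximate it by polynomials. Each exchange costs $o(1)$. Finally, let $\vartheta\to\infty$. ∎

To obtain finite sets, we *round* a vector by rounding its partial sums down to a grid. This moves each coordinate by less than the mesh, preserves nonnegativity, and rounds the total in the same way. In the Gaussian model its effect is controlled by $\|G\|_{\rm op}=O(\sqrt N)$.

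### C. Storage below capacity

Choose $\kappa'>\kappa$, $b$ and a small $\gamma>0$ such that $\alpha\,\mathbb E\,\mathcal C(b,\kappa')<1-2\gamma$. Adding $b/(\phi_0(N-1))$ to every coupling has norm $o(1)$. By Hoeffding's inequality, it produces the bias $b+o(1)$ on all patterns w.h.p. All other coupling vectors below have zero sum.

*Approximate solution.* Use $n=\lfloor(1-2\gamma)N\rfloor$ input neurons and the set
$$\{W:\ \|W\|\le1,\ |W_j|\le Q/\sqrt n,\ \textstyle\sum_jW_j=0\}.$$
In the Gaussian model, the total deficit of the stabilities below $\kappa'$ is $\max_{\lambda\in[0,1]^{pL}}\lambda\cdot(\kappa'\mathbf 1-bs-K^{1/2}GW)$. Apply (S2). By (S1),
$$\lambda\cdot(\kappa'\mathbf 1-bs-K^{1/2}g)\le\|K^{1/2}\lambda\|\,\Big(\sum_\ell\mathcal C_\ell\Big)^{1/2}.$$
Truncating, centering and normalizing $-g'$ gives an admissible unit vector $W$ with $g'\cdot W\le-(1-\varepsilon)\sqrt n$, where $\varepsilon\to0$ as $Q\to\infty$. For large $Q$ the auxiliary value is thus nonpositive w.h.p., and some $W$ has total deficit at most $1$.

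Round $W$ with mesh $\iota/\sqrt n$. The sum of squared deficits is then $O(\iota^2N)$ w.h.p. The same bound holds for its minimum in expectation, since that minimum has second moment $O(N^2)$.

Apply Lemma 1, given the positions, to the squared deficits of the maps with $\nu_\ell\ge\nu_0$, weighted by $1/\nu_\ell$. The minimizer $W^0$ in the true model has norm at most $1+\iota$. It is independent of the input centers in the remaining maps, so their deficits have bounded second moments. If $d_\ell$ denotes the largest deficit in map $\ell$, then
$$\frac1N\,\mathbb E\sum_\ell\frac{d_\ell^2}{\nu_\ell}\lesssim\frac{\iota^2}{\nu_0}+\mathbb E[\nu^{-1};\nu<\nu_0]+o(1).\tag{S3}$$
This can be made arbitrarily small.

*Exact solution.* We remove the deficits in stages with fresh neurons, in the spirit of Kim and Roche [11]. Put $\gamma_k=2^{-k}\gamma$. Reserve disjoint groups of $m_k=\lfloor\gamma_kN\rfloor$ neurons, for $1\le k\le\lceil\log\log N\rceil$. W.h.p., every group has mean activity within $c_0/2$ of $\phi_0$ in every pattern.

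Stage $k$ receives a set $\mathcal B_k$ of maps with deficits $d_\ell$, starting from $\mathcal B_1=\{\ell:d_\ell>\gamma\}$. Let
$$S_k=\frac1N\sum_{\ell\in\mathcal B_k}\frac{1+d_\ell^2}{\nu_\ell}.$$
If group $k$ contains $n_\ell\ge1$ twins for map $\ell\in\mathcal B_k$, define on this group
$$W^\ell_j=\frac{2d_\ell}{c_0}\Big(\frac{\mathbf 1\{j\text{ is a twin in map }\ell\}}{n_\ell}-\frac1{m_k}\Big).$$
Set $W^\ell=0$ if there is no twin. Otherwise, this vector raises every stability in map $\ell$ by at least $d_\ell$.

Given the positions and the earlier stages, the $W^\ell$ are independent and centered. Also $\mathbb P(n_\ell=0)\le1/(m_k\nu_\ell)$ and $\mathbb E[n_\ell^{-1};n_\ell\ge1]\le2/(m_k\nu_\ell)$. So, except with probability $CS_k/\gamma_k^5$, all required twins exist, and $\sum_\ell W^\ell$ and each $W^\ell$ have norm at most $\gamma_k^2$.

The crosstalk on map $\ell$ comes from $\sum_{\ell'\ne\ell}W^{\ell'}$, which is independent of the centers of group $k$ in map $\ell$. It is therefore sub-Gaussian on the scale of the norm of this vector, which is at most $2\gamma_k^2$ on success. Let $\mathcal B_{k+1}$ be the set of maps where the crosstalk exceeds $\gamma_k$, and take its size as the new $d_\ell$. Then
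$$\mathbb E[S_{k+1};\text{success}]\le Ce^{-c/\gamma_k^2}.$$
After the last stage this is $o(1/N)$, so w.h.p. no map is left.

The total failure probability is at most
$$C\,\mathbb ES_1/\gamma^5+C\sum_ke^{-c/\gamma_k^2}/\gamma_k^5+o(1).$$
It is made arbitrarily small by choosing $\gamma$ and then using (S3). The final couplings have norm at most $1+\iota+\gamma+o(1)$ and stabilities at least $\kappa'-2\gamma-o(1)$. Normalizing them gives $\kappa_N\ge\kappa$.

### D. Failure above capacity

Let $\alpha E_p(\kappa)>1$, and restrict (S1) to $\lambda_\mu\le Q$. The expected maximum is convex, differentiable and coercive in $b$, and it increases to $\mathbb E\,\mathcal C$ as $Q\to\infty$. For large $Q$, its minimum over $b$ thus exceeds $1/\alpha$.

At the minimizing $b$, the optimal $\lambda$ satisfies $\mathbb E\,\lambda\cdot s=0$. Put $q=\mathbb E\,\lambda^TK\lambda$ and $m=\mathbb E\,\lambda\cdot(\kappa\mathbf 1-K^{1/2}g)$. Then $2m-q>1/\alpha$, which implies $\alpha m>\sqrt{\alpha q}$.

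Let $a=\frac\alpha2\mathbb E\,\lambda\cdot\mathbf 1$. Let $\mathcal U$ be the set of $\lambda\in[0,2Q]^{pL}$ whose entries sum to $aN$ over each of the two label classes. Using the optimal multipliers in every map, and rescaling each class by $1+o(1)$, gives w.h.p. a point of $\mathcal U$ with
$$\|K^{1/2}\lambda\|\,\|g'\|+g\cdot K^{1/2}\lambda=\big(2\kappa a+\sqrt{\alpha q}-\alpha m+o(1)\big)N .$$
By (S2), the Gaussian model satisfies $\min_{\mathcal U}\|\mathsf A^T\lambda\|\le(2\kappa a-c)N$ w.h.p., for some $c>0$.

Round each class on a fine grid. Apply Lemma 1 to $\|\mathsf A^T\lambda\|^2/N$, viewed as a sum over columns. Resampling one column increases the minimum by at most the contribution of the new column at the old minimizer. The Efron–Stein inequality then gives variance $O(N)$, conditionally on the positions.

Hence, w.h.p., the true model has some $\lambda\ge0$ with $\lambda\cdot s=0$ and $\|\mathsf A^T\lambda\|<\kappa\,\lambda\cdot\mathbf 1$. But $\kappa_N\ge\kappa$ would give $\kappa\,\lambda\cdot\mathbf 1\le\lambda\cdot(\mathsf AW+bs)\le\|\mathsf A^T\lambda\|$. This proves Theorem 1.

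## II. Large-$p$ behavior of the capacity

### A. Two inequalities

From now on $\kappa=0$, and there is only one map. Lower bounds on $E_p$ will be proved for $\mathcal C_*=\min_b\mathcal C(b,0)$, and upper bounds for a deterministic $b$. Both costs increase when positions are added. The mean of $\mathcal C_*$ is at most the number of positions, since one can cancel $z$ at all of them. Comparison with Poisson samples of intensity $p\mp p^{2/3}$ therefore allows us to take the positions to be Poisson with intensity $p$.

For lower bounds, let $\Xi=\sum_\mu\lambda_\mu s_\mu\psi_\mu$, with random $\lambda\ge0$ and $\lambda\cdot s=0$. Every feasible $w$ satisfies $\langle w,\Xi\rangle\ge-\langle\omega,\Xi\rangle$. If $\mathbb E\langle\omega,\Xi\rangle\le0$, Cauchy–Schwarz gives
$$\mathbb E\,\mathcal C_*\ge\frac{(\mathbb E\langle\omega,\Xi\rangle)^2}{\mathbb E\|\Xi\|^2}.\tag{S4}$$

For upper bounds, let $\mathcal K_k$ be closed symmetric convex subsets of a Euclidean space, and let $g$ be standard Gaussian. The Gaussian correlation inequality [12] states that $\mathbb P(g\in\bigcap\mathcal K_k)\ge\prod\mathbb P(g\in\mathcal K_k)$. Talagrand's inequality [13] bounds the squared Wasserstein distance to the Gaussian measure by twice the relative entropy. Applying it to the measure conditioned on the intersection gives
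$$\mathbb E\,\mathrm{dist}^2\Big(g,\bigcap_k\mathcal K_k\Big)\le-2\sum_k\log\mathbb P(g\in\mathcal K_k).\tag{S5}$$
A slab of half-width $x$ contributes $2h(x)$, where $h(x)=-\log\mathbb P(|\mathcal N(0,1)|\le x)$. This function has a logarithmic singularity at $0$ and a Gaussian tail.

We use throughout that $\|\psi_y-\psi_{y'}\|^2\lesssim|y-y'|$, with a matching lower bound at short distances. For $D\ge2$, set
$$\Lambda_p=\begin{cases}\log p,&D=2,\\1,&D\ge3,\end{cases}\qquad M=\Big\lfloor(p^2/\Lambda_p)^{\frac{D-1}{3D-2}}\Big\rfloor,\qquad\delta=M^{-1/(D-1)}.$$
Theorem 2 states that $E_p\asymp M$ for $D\ge2$, and $E_p\asymp\log p$ for $D=1$.

### B. Lower bounds on the cost

Consider dipoles $d_k=\psi_{y_k}-\psi_{y_k'}$, where $y_k$ is a position inside the PF and $y'_k$ is a position outside. Let $\Delta$ be the operator with columns $d_k$. Its singular value decomposition gives orthonormal vectors $e_k$ such that $\sum_k\langle e_k,d_k\rangle=\|\Delta\|_*$, the sum of its singular values.

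Take $\Xi=\sum_k\mathbf 1\{\langle\omega,e_k\rangle<0\}\,d_k$. Given the positions, the indicators are independent fair bits. So (S4) yields
$$\mathbb E\,\mathcal C_*\ge\frac2\pi\,\frac{(\mathbb E\|\Delta\|_*)^2}{\mathbb E\sum_k\|d_k\|^2+\mathbb E\|\sum_kd_k\|^2}.\tag{S6}$$
The dipoles may be multiplied by positive weights. We also use $\|\Delta\|_*\ge\|\Pi\Delta\|_F^2/\|\Pi\Delta\|_{\rm op}$, valid for every orthogonal projection $\Pi$.

*Dimension one.* For $k_0\le k\le\log_2p$, with $k_0$ a large constant, choose one position on each side of the border point $R$ at distance between $2^{-k-1}$ and $2^{-k}$. Both exist with probability at least $c$. Put $d_k=0$ when they do not, and give $d_k$ the weight $2^{k/2}$.

The nonzero weighted dipoles have norms of order one, and their inner products are $O(2^{-|k-l|/2})$. Thus $\|\Delta\|_{\rm op}\lesssim1$ and $\mathbb E\|\Delta\|_*\gtrsim\log p$. The denominator of (S6) is $O(\log p)$, so $E_p\gtrsim\log p$.

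*Higher dimensions.* Partition the border sphere into $M$ cells of equal area and diameter $O(\delta)$ [14]. Put $t=M/p\lesssim\delta$. Over each cell, take an inner and an outer box of thickness $t$, and choose a random position in each. Both exist with a probability that is the same for all cells and is at least $c$. Otherwise put $d_k=0$. The $d_k$ are independent, with $\|d_k\|^2\lesssim\delta$.

Standard Bessel function estimates give $|\hat\Phi(\mathbf k)|\lesssim|\mathbf k|^{-(D+1)/2}$. They also bound the Fourier coefficients of the difference between the uniform probability measures on the two shells by $C|\mathbf k|^{-(D-1)/2}\min(1,t|\mathbf k|)$. Hence
$$\Big\|\sum_k\mathbb Ed_k\Big\|^2\lesssim M^2\sum_{\mathbf k\ne0}|\mathbf k|^{-2D}\min(1,t^2|\mathbf k|^2)\lesssim M^2t^2\Lambda_p\lesssim M\delta .$$
The denominator of (S6) is therefore $O(M\delta)$.

Let $\Pi$ project on the frequencies $|\mathbf k|>\theta/\delta$. The lower frequencies contribute at most $C|y_k-y_k'|^2\theta/\delta$ to $\|d_k\|^2$. For a small fixed $\theta$, we thus have $\|\Pi d_k\|^2\gtrsim|y_k-y'_k|$. The mean of this distance is at least $c\delta$, because each cell has area of order $\delta^{D-1}$. So $\mathbb E\|\Pi\Delta\|_F^2\gtrsim M\delta$.

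Every ball of radius $\delta/\theta$ contains $O(1)$ chosen positions. For $J\ge\theta/\delta$, this gives the large-sieve bound
$$\sum_{|\mathbf k|\le J}\Big|\sum_\mu c_\mu e^{2\pi i\mathbf k\cdot y_\mu}\Big|^2\lesssim J^D\sum_\mu|c_\mu|^2 .$$
(Majorize the frequency cutoff by a Gaussian, then use Poisson summation and Schur's test.) Summing $J^{-(D+1)}J^D$ over dyadic $J$ yields $\|\Pi\Delta\|_{\rm op}^2\lesssim\delta$. Consequently $\mathbb E\|\Delta\|_*\gtrsim M\sqrt\delta$, and (S6) gives $E_p\gtrsim M$.

### C. Upper bounds on the cost

Let $\tau$ be the distance from $y$ to the border, and let $\rho_0=\frac12\min(R,\frac12-R)$. For $\rho\le\rho_0$, the field $\langle\mathbf 1_{|r|<\rho},\psi_y\rangle$ is a nonincreasing function of $|y|$. Its slope has size at least $c\rho^{D-1}$ when $\tau\le\rho/2$.

We take a positive combination $w_0$ of these indicators, and choose $b$ so that $f_0(y)=b+\langle w_0,\psi_y\rangle$ vanishes on the border. Then $f_0$ has the correct sign everywhere.

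Next, let $\Pi$ project on the span of the $\psi_x$, for $x$ in a finite set depending only on the positions. Put $w_1=-\Pi\omega$. Its mean squared norm is at most the size of the set. Finally, use (S5) to find $w_2$, orthogonal to that span, such that
$$|\langle\omega+w_2,(1-\Pi)\psi_\mu\rangle|\le|f_0(y_\mu)|\quad\text{for all }\mu.\tag{S7}$$
Then $w_0+w_1+w_2$ is feasible in (3). Sums over $\rho$ below run over the values $\rho_02^{-j}\ge1/(2p)$.

*Higher dimensions.* Put $A^2=M\Lambda_p$.

- For $D\ge3$, take $w_0=A\mathbf 1_{|r|<\rho_0}$. Then $|f_0|\gtrsim A\tau$.
- For $D=2$, take $w_0=(A/\log p)\sum_\rho\rho^{-1}\mathbf 1_{|r|<\rho}$. Then $|f_0|\gtrsim A\tau$ for $\tau\le p^{-1/4}$, and $|f_0|\gtrsim A\tau/\log p$ everywhere.

In both cases $\|w_0\|^2\lesssim M$. Define $\Pi$ using one point in each border cell, so that $\|(1-\Pi)\psi_y\|^2\lesssim\delta+\tau$. By (S5),
$$\mathbb E\|w_2\|^2\lesssim p\int_0^\infty h\Big(\frac{cA\tau}{\sqrt{\delta+\tau}}\Big)d\tau+o(1)\lesssim\frac{p\sqrt\delta}A+\frac p{A^2}+o(1)\lesssim M .$$
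The $o(1)$ accounts for $D=2$ and $\tau>p^{-1/4}$, where the slabs have half-width at least $p^{1/9}$. Thus $E_p\lesssim M$.

*Dimension one.* Take $w_0=C_1\sum_\rho\rho^{-1/2}\mathbf 1_{|r|<\rho}$. Then $\|w_0\|^2\lesssim\log p$, and $|f_0|\ge cC_1\sqrt\tau$ for $\tau\ge1/p$. Define $\Pi$ using the two border points and all positions with $\tau<1/p$, whose mean number is $O(1)$.

Group the other constraints (S7) by dyadic ranges of $\tau$. The increment of $z$ from a border point is a difference of two Brownian increments, so its maximum over such a range has mean $O(\sqrt\tau)$. By Jensen's inequality, the same holds after applying $1-\Pi$. For large $C_1$, each group therefore has probability at least $1/2$. There are $O(\log p)$ groups, and (S5) gives $E_p\lesssim\log p$. This completes the proof of Theorem 2.

## III. The prefactor in two dimensions

### A. A Brownian slalom

Consider a path $Z$ on an interval or a circle of length $\ell$, and *gates* $(u_\mu,a_\mu)$ with signs $s_\mu=\operatorname{sign}a_\mu$. Call $f$ admissible if
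$$s_\mu(Z+f)(u_\mu)\ge-|a_\mu|\quad\text{for all }\mu.$$
The *taut string* is the admissible $f$ minimizing $\mathcal H=\int f'^2$, with free ends in the case of an interval. By clipping, we may assume $|f|\le\max|Z|$, so only gates of bounded height matter.

The optimality conditions say that $f$ is piecewise linear, with $f'=0$ near free ends. Moreover, $-f''=\sum_\mu\lambda_\mu s_\mu\delta_{u_\mu}$, where $\lambda_\mu\ge0$ vanishes unless gate $\mu$ is touched. With $\mathcal A=\sum_\mu\lambda_\mu|a_\mu|$, integration by parts gives
$$\sum_\mu\lambda_\mu s_\mu=0,\qquad-\sum_\mu\lambda_\mu s_\mu Z(u_\mu)=\mathcal H+\mathcal A.\tag{S8}$$

For $v>0$, consider families of disjoint arcs, each running from a gate with $a_\mu<0$ to a gate with $a_\nu>0$. Let $V(v)$ be the maximum over such families of
$$\sum_{\rm arcs}\big[Z(u_\mu)-Z(u_\nu)-|a_\mu|-|a_\nu|-v\cdot\text{length}\big].$$
Admissibility gives $\int(f'-v)_+\ge V(v)$. For the taut string, the maximal arcs on which $f'>v$ form such a family, with both end gates touched. Hence
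$$\int(f'-v)_+=V(v),\qquad\mathcal H=2\int_0^\infty\big(V(v)+\bar V(v)\big)\,dv,\tag{S9}$$
where $\bar V$ refers to $(-Z,-a)$.

Suppose that $Z$ has centered Gaussian increments, with variance at most $C$ times the distance. Suppose also that the gates form an independent Poisson process of bounded intensity. Summing the positive parts over all pairs of gates gives
$$\mathbb EV(v)\lesssim\ell\iiint_{u,a,a'>0}\mathbb E\big(C\sqrt u\,|\mathcal N(0,1)|-a-a'-vu\big)_+\lesssim\ell\,v^{-5}.\tag{S10}$$
Together with $V(v)\le V(1)+\ell$ for $v\le1$, this allows passage to the limit in (S9) after dividing by $\ell$.

**Lemma 2.** *Let $Z$ be standard Brownian motion on $[0,\ell]$, and let the gates have unit intensity on $[0,\ell]\times\mathbb R$. Put $\beta_v=2^{1/3}\beta(2^{-1/3}v)$ and $e_*=2^{2/3}I$. As $\ell\to\infty$,*
$$\frac{\mathbb EV(v)}\ell\to\frac{(\beta_v-v)^2}{4\beta_v},\qquad\frac{\mathbb E\mathcal H}\ell\to e_*,\qquad\frac{\mathbb E\mathcal A}\ell\to\frac{e_*}3 .$$

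*Proof.* Let $X$ start at $0$ and move like $Z(u)+vu$, except that it is reset to $-a_\mu$ whenever it would violate gate $\mu$. Thus $X$ jumps at rate $|X|$ to a uniform point between $0$ and $X$.

Since $X$ respects the gates, its total upward jump is at least $V(v)$. Conversely, each run of upward jumps that follows a downward jump equals the contribution of one arc, and these arcs are disjoint. The initial run is at most $\sup_u(-Z(u)-vu)$, which has finite mean. Therefore
$$\mathbb EV(v)=\tfrac12\int_0^\ell\mathbb E\,X_-(u)^2\,du+O_v(1).$$

The generator sends $x^4$ to at most $C-c|x|^5$. So the time-averaged laws of $X$ have bounded fifth moments, and every limit law solves the stationary equation. For such a law, put $P_\pm(x)=\mathbb P(\pm X>x)$ for $x>0$. Balancing the diffusive flux against the jump flux gives
$$\tfrac12P_\pm''\mp vP_\pm'=xP_\pm .$$
The bounded solutions are proportional to $e^{\pm vx}\mathrm{Ai}\big(2^{1/3}(x+v^2/2)\big)$. Normalization and continuity of the density at $0$ give $P_\pm(0)=(\beta_v\pm v)/(2\beta_v)$. The limit law is thus unique, and
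$$\tfrac12\mathbb EX_-^2=\int_0^\infty xP_-\,dx=-\tfrac12P_-'(0)-vP_-(0)=\frac{(\beta_v-v)^2}{4\beta_v}.$$
This is the first limit. The second follows from (S9), (S10) and symmetry.

Finally, multiply all gate heights by $\theta$. By Brownian scaling, the energy per unit length tends to $e_*\theta^{-2/3}$. By duality, the new energy is at least $\mathcal H-2(\theta-1)\mathcal A$. Letting $\theta\to1$ from both sides gives the third limit. ∎

### B. The field on the border

Assume $R<1/4$, so that wrap-around does not affect the overlaps of discs centered near the border. The overlap area $\Gamma(d)$ of two discs satisfies $\Gamma'(d)=-\sqrt{4R^2-d^2}$ for $d<2R$.

Let $x(u)$ parametrize the border by arclength, and put $\chi=2\sqrt R$. Differentiating $\Gamma(2R|\sin(u/2R)|)$ twice shows that $\partial_uz(x(u))$ has covariance operator $\chi^2-\mathsf J$, where $\mathsf J$ is convolution with $|\sin(u/R)|$. On the mode $e^{inu/R}$, its eigenvalue is $\chi^2$ for odd $n$, and $\chi^2n^2/(n^2-1)$ for even $n$. On an enlarged probability space we may therefore write
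$$z(x(u))=z(x(0))+\chi B(u)+\zeta(u),\qquad\mathbb E\int\zeta'^2<\infty,\tag{S11}$$
with $B$ a standard Brownian motion independent of the positions.

For a bounded function $q$ on the border, define $(Tq)(r)=q(u_-)-q(u_+)$, where $[u_-,u_+]$ is the arc covered by the disc centered at $r$. Set $(Tq)(r)=0$ if there is no such arc. Since $T\mathbf 1_{[u_1,u_2]}=\psi_{x(u_2)}-\psi_{x(u_1)}$, we have
$$T^*w=\partial_u\langle w,\psi_{x(u)}\rangle,\qquad T^*T=\chi^2-\mathsf J .$$

Given a Lipschitz function $f$ on the border, put $q=(\chi^2-\mathsf J)^{-1}f'$. On functions of mean zero, this inverse is $\chi^{-2}$ times the identity minus a convolution with coefficients $n^{-2}$ on even modes. It is therefore bounded on $L^\infty$. Now $Tq$ is orthogonal to radial functions, and $\Gamma(R)\ne\phi_0^2$. So $w_f=Tq+c_f\mathbf 1_{|r|<R}$ has field exactly $f$ on the border, for some $|c_f|\lesssim\|f\|_\infty$. Moreover,
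$$\|Tq\|^2\le\chi^{-2}\!\int f'^2,\qquad\|Tq\|_\infty\lesssim\|f'\|_\infty,\qquad\sup_y|\langle w_f,\psi_y\rangle|\lesssim\|f\|_\infty.\tag{S12}$$
For the last bound, integrate $\int q\,\partial_u\langle\psi_{x(u)},\psi_y\rangle\,du$ by parts. The function $q$ has a primitive of size $O(\|f\|_\infty)$. The other factor has bounded variation uniformly in $y$, because it is bounded and piecewise algebraic, of bounded complexity, in $x(u)$.

Describe a nearby position by its radial projection $x(u)$ and its signed depth $\tau=(R^2-|y|^2)/2R$. In these coordinates the intensity is exactly $p\,du\,d\tau$. Redefine the scales by
$$\delta=\Big(\frac{e_*\log p}{4p^2}\Big)^{1/4},\qquad A^2=\frac{e_*R\log p}\delta,\qquad t=\frac{\chi\sqrt\delta}A,\qquad\ell_p=\frac{2\pi R}\delta .$$
Then
$$p\,\delta\,t=1,\qquad A\sqrt\delta\to\infty,\qquad t/\delta\to0,\qquad\frac{2\pi A^2}{3\log p}=\frac{e_*\ell_p}3 .$$
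*Rescaled units* measure arclength in units of $\delta$, depth in units of $t$, and fields in units of $\chi\sqrt\delta$. In these units, $\chi^{-2}\int f'^2$ becomes $\mathcal H$. Theorem 3 is equivalent to $E_p=(\frac43+o(1))\,e_*\ell_p$.

### C. Upper bound

*The slope.* Fix a small $\eta>0$, and put $\varrho=p^{-1/2+2\eta}$ and $c_p=(1+3\eta)A/(3\log\varrho^{-1})$. Take
$$w_0(r)=c_p\left[\frac{\mathbf 1\{|r|<R\}}{\max(|r|,\varrho)}-\frac{\mathbf 1\{\varrho<2R-|r|<1/\log p\}}{2\sqrt{R(2R-|r|)}}\right].$$
The two terms contribute $2\pi c_p^2\log\varrho^{-1}$ and $\pi c_p^2\log\varrho^{-1}$ to $\|w_0\|^2$, to leading order. Hence $\|w_0\|^2=(1+O(\eta))\,e_*\ell_p/3$. As before, choose $b$ so that $f_0=b+\langle w_0,\psi_y\rangle$ vanishes on the border.

The first term is a positive mixture of disc indicators, so its field is nonincreasing in $|y|$. A disc of radius $d$, with $|\tau|\ll d\ll1$, contributes a slope equal to the common chord, $2d(1+o(1))$. For $|\tau|\ll\varrho$, the total slope is $(2+o(1))c_p\log\varrho^{-1}$.

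For the second term, the disc at $y$ covers an arc of length $2d\theta$ on the circle of radius $d=2R-\xi$, where $\cos\theta=(d^2+|y|^2-R^2)/(2d|y|)$. This length is nondecreasing in $|y|$ up to $3R/2$. For $|\tau|\ll\xi\ll1$, its derivative is $2\sqrt{R/\xi}\,(1+o(1))$. The term therefore adds a slope $(1+o(1))c_p\log\varrho^{-1}$ of the same sign.

The field of the second term is uniformly $o(c_p)$, so the first term dominates beyond $3R/2$. Periodic images only lower the field, and only outside the PF, away from the border. Writing $s$ for the label of $y$, we conclude that
$$sf_0(y)\ge(1+2\eta)\,m(\tau),\qquad m(\tau)=\begin{cases}A|\tau|,&|\tau|\le p^{-1/2+\eta},\\ cA|\tau|,&p^{-1/2+\eta}<|\tau|\le p^{-1/5}.\end{cases}$$
At all other points, $sf_0\gtrsim c_pp^{-1/5}\to\infty$.

*The gates.* Give each position with $|\tau_\mu|\le p^{-1/5}$ the gate $(u_\mu,s_\mu m(\tau_\mu))$. In rescaled units, the gates in the first range form a subset of a unit Poisson process. The others have bounded intensity, and heights tending to infinity.

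Fix $v>0$, and consider $V(v)$ for the path $z$ on the border. Arcs that use a high gate contribute $o(\ell_p)$ in expectation, by the integral in (S10). The term $\zeta$ in (S11) contributes $O(\delta^{-1/2})$. The Brownian part of an arc crossing $u=0$ contributes $O_v(1)$. Lemma 2, (S9) and (S10) then show that the taut string for $z$ has
$$\mathbb E\mathcal H\le(e_*+o(1))\,\ell_p .\tag{S13}$$

*Removing rare fluctuations.* Fix a large $U$. Use (S5) to find $w_1$ such that $\tilde z(y)=\langle\omega+w_1,\psi_y\rangle$ satisfies three conditions.

1. $|\tilde z|\le C$ at all positions and at the projections of the gates.
2. $|\tilde z(y_\mu)-\tilde z(x(u_\mu))|\le\eta\,m(\tau_\mu)$ for every gate.
3. In rescaled units, the increment of $\tilde z$ between any two gates is at most $|a_\mu|+|a_\nu|+U\,\mathrm{dist}(u_\mu,u_\nu)$ in absolute value.

The first condition costs $O(1)$, since $\mathbb E\sup|z|<\infty$. The second costs at most
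$$Cp\int_0^\infty h(c\eta A\sqrt\tau)\,d\tau\lesssim\frac p{(\eta A)^2}=o(\ell_p).$$
The third costs at most
$$C\ell_p\iiint_{u,a,a'>0}h\Big(\frac{c\,(a+a'+Uu)}{\sqrt u}\Big)\lesssim\ell_pU^{-4}.$$
Thus $\mathbb E\|w_1\|^2\le(CU^{-4}+o(1))\,\ell_p$.

*Conclusion.* Let $f$ be the taut string for $\tilde z$. Since $T^*$ is bounded, its $\sqrt{\mathcal H}$ exceeds that of the string for $z$ by at most $C\|w_1\|$. Condition 1 gives $\|f\|_\infty\le C$. Condition 3 gives $V(U)=\bar V(U)=0$, so $\|f'\|_\infty\lesssim U\delta^{-1/2}$ by (S9).

We claim that $w_0+w_1+w_f$ is feasible. For a position with a gate, (S12) gives
$$|\langle w_f,\psi_\mu-\psi_{x(u_\mu)}\rangle|\le\|w_f\|_\infty\,\|\psi_\mu-\psi_{x(u_\mu)}\|_1\lesssim U\delta^{-1/2}|\tau_\mu|=o(m(\tau_\mu)).$$
Its stability is therefore at least $[(1+2\eta)-1-\eta-o(1)]\,m(\tau_\mu)\ge0$. At the other positions, $sf_0$ diverges while the remaining fields are bounded.

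Finally, $w_0$ is orthogonal to $Tq$. By (S12) and (S13),
$$\limsup_{p\to\infty}E_p/\ell_p\le\tfrac43e_*+O(\eta)+O(U^{-2}).$$
Let $\eta\to0$ and $U\to\infty$.

### D. Lower bound

Cut the border into $n=\lfloor\ell_p/\ell\rfloor$ blocks of fixed rescaled length $\ell$. In each block, solve the slalom of Lemma 2, using the increments of $B$ and the gates $(u_\mu/\delta,\tau_\mu/t)$. Supply artificial gates for $|\tau|>R/4$.

Keep the multipliers of a block only if at most $Q$ of them are nonzero, all are at most $Q$, and the corresponding heights satisfy $1/Q\le|a_\mu|\le Q$. Otherwise set them to zero. For large $p$, only true positions are used. The blocks are independent and identically distributed. Let $\bar{\mathcal H}$ and $\bar{\mathcal A}$ be the means of $\mathcal H$ and $\mathcal A$ after this truncation.

We apply (S4) to
$$\Xi=\frac1{\chi\sqrt\delta}\sum_\mu\lambda_\mu s_\mu\psi_\mu=\Xi_1+\Xi_2,$$
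where $\Xi_1$ is the same sum with $\psi_{x(u_\mu)}$ in place of $\psi_\mu$. Then $\Xi_1=Tq$, where $q$ is the rescaled slope of the strings divided by $\chi\sqrt\delta$.

*Numerator.* The term $\zeta$ in (S11) contributes $O(\sqrt n)$ to $\mathbb E\langle\omega,\Xi\rangle$, and $\Xi_2$ contributes $O(n\sqrt{t/\delta})$. So (S8) gives
$$-\mathbb E\langle\omega,\Xi\rangle=n(\bar{\mathcal H}+\bar{\mathcal A})+o(n).$$

*Denominator.* By the symmetry $(B,a)\to(-B,-a)$, the function $q$ is centered. Independence of the blocks then gives $\mathbb E\langle q,\mathsf Jq\rangle=O(1)$, so $\mathbb E\|\Xi_1\|^2=n\bar{\mathcal H}+O(1)$. The cross term is at most
$$\|\Xi_1\|_\infty\|\Xi_2\|_1\lesssim\frac n{A\sqrt\delta}=o(n).$$

It remains to bound $\|\Xi_2\|^2$. Equal or adjacent blocks contribute $O(nt/\delta)=o(n)$. Consider two gates in other blocks, at angular separation $\varphi$. The inner product of their radial dipoles is the integral of a mixed derivative of $\Gamma$ over two radial segments. This derivative is bounded by $|\Gamma'(d)|/d+\Gamma''(d)$, where $d^2=4R^2\sin^2(\varphi/2)+O(t)$. When $\cos^2(\varphi/2)\ge2Ct$, the inner product is thus at most
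$$(1+o(1))\,|\tau_\mu\tau_\nu|\left[\frac1{|\sin(\varphi/2)|}+\frac1{\sqrt{\cos^2(\varphi/2)-Ct}}\right].$$
The remaining window, near the antipode, has width $O(\sqrt t)$. There, the average of $\Gamma''$ along a radial segment of length at least $t/(2Q)$ is $O(t^{-1/2})$, and we use this bound in place of the bracket.

Averaging over pairs of blocks, the bracket gives
$$\frac1{2\pi}\Big(4\log\frac1\delta+4\log\frac1{\sqrt t}\Big)+O(1)=\frac{3+o(1)}{2\pi}\log p .$$
In each block, $\sum_\mu\lambda_\mu|\tau_\mu|/(\chi\sqrt\delta)$ has mean $\bar{\mathcal A}/A$. By independence,
$$\mathbb E\|\Xi_2\|^2\le\frac{3\log p}{2\pi A^2}\,(n\bar{\mathcal A})^2+o(n)=\frac{3(n\bar{\mathcal A})^2}{e_*\ell_p}+o(n).$$

Inequality (S4) now gives
$$\liminf_{p\to\infty}\frac{E_p}{\ell_p}\ge\frac{(\bar{\mathcal H}/\ell+\bar{\mathcal A}/\ell)^2}{\bar{\mathcal H}/\ell+3(\bar{\mathcal A}/\ell)^2/e_*}.$$
Let $Q\to\infty$ and then $\ell\to\infty$. By Lemma 2, the right side tends to $\frac43e_*$. This proves Theorem 3.
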